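\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sfd}{{\mathsf d}}
\newcommand{\sfs}{{\mathsf s}}
\newcommand{\sfw}{{\mathsf w}}
\newcommand{\sfj}{{\mathsf j}}
\newcommand{\dS}{{\mathrm{dS}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\divf}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
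\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Accelerating fronts for all time]
{Accelerating fronts in semilinear wave equations: estimates for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\e\Box u+\frac1\e f_\e(u)=0$, where $f_\e$ comes from a potential with two wells of slightly different depth. On bounded time intervals, interfaces are known to follow timelike hypersurfaces of prescribed mean curvature. We prove that in Minkowski space, if the hypersurface expands like a vacuum bubble, then the interface follows it for all time. No symmetry is assumed, and the data need only be well prepared in an energy norm. Our weighted energy estimate, and our $L^2$ estimate near the front, are optimal in both $\e$ and the length of the time interval.
\end{abstract}
\maketitle

\section{introduction}

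This paper concerns the long-time motion of interfaces in semilinear wave equations. The basic example is
\begin{equation}\label{model}
\e(u_{tt}-\Delta u)+\frac1\e(u^2-1)(2u+n\e)=0,\qquad (t,x)\in\R^{1+n},\quad n\ge2 .
\end{equation}
The state $u=1$ has slightly less energy than the state $u=-1$. A large enough bubble of the first phase is therefore expected to grow forever, with its wall tracing out a timelike hypersurface $\Gamma$ of constant mean curvature. The model for $\Gamma$ is the hyperboloid $|x|^2-t^2=1$.

Galv\~ao-Sousa and Jerrard \cite{gj} justified this picture on bounded time intervals, for a class of equations on Lorentzian manifolds that includes \eqref{model}. Let $I$ be the region enclosed by $\Gamma$, let $\sign_I$ equal $1$ in $I$ and $-1$ elsewhere, and let $\sfd$ be the Euclidean distance to $\Gamma$. Assuming that $\Gamma$ is initially at rest, they found data for which
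\[
\int_0^T\!\!\int|u-\sign_I|^2\le C(T)\e,\qquad
\int_0^T\!\!\int\min(\sfd,1)^2\Big(\e|Du|^2+\frac{(1-u^2)^2}{2\e}\Big)\le C(T)\e^2 .
\]
The constant comes from Gr\"onwall's inequality. Even in the one-dimensional example worked out in \cite{gj} it is of size $\exp(CT^3)$, so for given $\e$ the estimates describe only the first stage of the expansion.

We show that for expanding $\Gamma$ both estimates hold for all $T\ge1$ with $C(T)=CT^{n+1}$, which is the order of the volume of $I$ up to time $T$. For the second estimate this is optimal. If the first integral is restricted to a tube of fixed width around $\Gamma$, we obtain the optimal bound $C\e T^n$. The estimates are stable under perturbations of the data of a size that does not shrink with $\e$. Along the way we extend the theorem of \cite{gj}, in its original generality, to arbitrary initial velocities.

\smallskip

In cosmology, \eqref{model} describes the growth of a bubble of true vacuum, and Coleman \cite{col} found a Lorentz invariant solution for it. In the frame of its own wall this bubble is linearly unstable \cite{gv,acgt}: normal displacements grow exponentially in proper time. For the limiting geometric equation, Wong \cite{wong} showed that there are infinitely many unstable directions, because different parts of the wall lose causal contact. He also proved that spherical expanding solutions are nevertheless stable, in the sense that each small part of a perturbed hypersurface approaches its own translate of the hyperboloid. We likewise allow a different translation in every null direction. The main point of our proof is that, on null half-hyperplanes, the boost energy of $u$ is monotone in time and is exactly a Euclidean isoperimetric functional in $n+1$ dimensions. (See Remark \ref{key}.)

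For wells of equal depth, the relation between interfaces and timelike minimal surfaces was established by Jerrard \cite{j}, after conditional results in \cite{bno}. It was sharpened by El Smaily and Jerrard \cite{ej} for $n=2$, and to all orders in $\e$ by del Pino, Jerrard and Musso \cite{djm}. The estimates in \cite{j,gj,ej,djm} all concern a fixed bounded time interval. Cuccagna \cite{cuc} proved global stability of the flat, motionless interface in $\R^{1+3}$. We are not aware of earlier estimates for a curved or accelerating front that are uniform in time.

Several of our tools are borrowed. Our relative energy is a covariant form of the weighted energies of \cite{j,gj}, modelled on the relative entropy that Fischer, Laux and Simon \cite{fls} use for the parabolic problem. We also use the red-shift multiplier of Dafermos and Rodnianski \cite{dr}, and the isoperimetric inequality of Fusco and Julin \cite{fj}. A stability theorem for a diffuse isoperimetric problem, related to our Lemma \ref{L.iso}, is due to Maggi and Restrepo \cite{mr}.

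\smallskip

The plan of the paper is as follows. Section \ref{S:simple} derives the basic identities for the exact hyperboloid. Section \ref{S:statement} states the results. Section \ref{S:adapted} introduces coordinates adapted to a general expanding hypersurface, whose construction is postponed to Section \ref{S:Phi}. Section \ref{S:energy} contains the energy estimates in one null direction, and Section \ref{S:proof} assembles the different directions.

\section{the simplest expanding front}\label{S:simple}

Equation \eqref{model} has the form
\begin{equation}\label{nlwV}
\e(u_{tt}-\Delta u)+V'(u)=0,\qquad V=\frac1\e F-n\psi,
\end{equation}
where $f(u)=1-u^2$ and
\begin{equation}\label{Fpsi}
F=\tfrac12f^2,\qquad\psi(u)=\int_{-1}^uf,\qquad c_0=\psi(1).
\end{equation}
Nothing in this section depends on the particular choice of $f$. We consider smooth solutions that equal $-1$ for large $|x|$.

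\subsection{change of variables}
Fix $p\in\R^n$ and a unit vector $\omega$. Let $y\in\omega^\perp\cong\R^{n-1}$ be the part of $x-p$ orthogonal to $\omega$, and where $x^+>0$ set
\begin{equation}\label{coords}
x^\pm=(x-p)\cdot\omega\pm t,\qquad\tau=\log x^+,\qquad s=x^+x^-.
\end{equation}
The Minkowski metric becomes ${\bf m}=d\tau\,ds-s\,d\tau^2+|dy|^2$, with volume element $\frac12d\tau\,ds\,dy$. A covector $A$ has squared length $4A_\tau A_s+4sA_s^2+|A_y|^2$. Translation in $\tau$ is a Lorentz boost. We write
\[
\rho=(s+|y|^2)_+^{1/2},\qquad\sigma(y)=1-|y|^2,\qquad H=\{(s,y):s\ge0\}.
\]
The hyperboloid $|x-p|^2-t^2=1$ is the stationary set $\{\rho=1\}=\{s=\sigma(y)\}$. The level sets of $\tau$ are null hyperplanes, and so is the \emph{horizon} $\{s=0\}$. If $v$ denotes $u$ in these coordinates, then
\begin{equation}\label{nlwnull}
4\e v_{s\tau}=-4\e(sv_s)_s-\e\Delta_yv+V'(v).
\end{equation}

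\subsection{the boost energy}
Define
\[
S[v]=\int_H\frac\e2(4sv_s^2+|v_y|^2)+V(v)\ ds\,dy .
\]
Multiplying \eqref{nlwnull} by $v_\tau$ gives
\begin{equation}\label{Smono}
\frac d{d\tau}S[v]=-2\e\int_{\{s=0\}}v_\tau^2\,dy\le0 .
\end{equation}

\begin{remark}\label{key}
For $(Z,y)\in\R^2\times\R^{n-1}$ put $\hat v(Z,y)=v(|Z|^2,y)$. Then
\begin{equation}\label{lift}
\pi S[v]=\int_{\R^{n+1}}\frac\e2|\nabla\hat v|^2+\frac1\e F(\hat v)-n\psi(\hat v).
\end{equation}
This is a diffuse version of $c_0(\Per(\Omega)-n|\Omega|)$, and $\{\rho<1\}$ corresponds to the unit ball $\BB\subset\R^{n+1}$. The corresponding value of $S$ is
\[
S_0:=\frac{c_0|\BB|}\pi=c_0\int_{|y|<1}\sigma\,dy .
\]
Hence if $S[v]$ and $\int_H\psi(v)$ are both close to $S_0$, the isoperimetric inequality should force $v$ to resemble a translate of the hyperboloid. A relation between Euclidean action and the energy seen by an accelerated observer is familiar in physics; see \cite{ai,acgt}.
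\end{remark}

\subsection{virial identities}
Call a smooth function $h$ on $H$ \emph{admissible} if $h\equiv1$, or if $h$ is bounded in $C^2$ and vanishes for $s\ge4$. With $m=sh$, set
\begin{align*}
J_h[v]&=\int_H2\e m\,v_s^2,\\
P_h[v]&=\int_H2\e(sm_s-m)v_s^2+\e v_s\,m_y\cdot v_y-m_s\Big(\frac\e2|v_y|^2+V(v)\Big).
\end{align*}
Multiplying \eqref{nlwnull} by $mv_s$ gives
\begin{equation}\label{virial}
\frac d{d\tau}J_h[v]=P_h[v].\qquad\text{In particular,}\quad\frac d{d\tau}J_1=J_1-S .
\end{equation}

These identities suggest how to control $\int_H\psi(v)$. The quantity $J_1-S_0$ is unstable, and we will keep it small by adjusting the position of the horizon. Once this is done, another choice of $h$ will show that $\lambda=S_0^{-1}\int_H\psi(v)$ approximately solves $\lambda'=\lambda(1-\lambda)$, for which $\lambda=1$ is stable.

\section{statement of main theorem}\label{S:statement}

Repeated greek indices are summed over all coordinates. We write $D$ for the differential, and $|\cdot|$ for the Euclidean norm in the coordinates being used.

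\subsection{the semilinear wave equation}
Let ${\bf h}$ be a smooth Lorentzian metric on $\R^{1+n}$, $n\ge2$, with bounded coefficients, such that $h_{00}\le-c$ and $(h_{ij})_{i,j\ge1}\ge c$ for some $c>0$. Let $\kappa$ be a smooth function. Following \cite{gj}, we consider
\begin{equation}\label{nlw}
\e\Box_{\bf h}u+\frac1\e F'(u)+\kappa f(u)=0,\qquad\Box_{\bf h}=-\divf_{\bf h}\nabla .
\end{equation}
Here $f$ is smooth, has the sign of $1-u^2$, and satisfies $f'(\pm1)\ne0$. We define $F,\psi,c_0$ by \eqref{Fpsi}, and we write $\bar u=\max(-1,\min(u,1))$.

As in \cite{gj}, we estimate smooth solutions and do not study well-posedness. For \eqref{model} with $n\le3$ it is classical that smooth data give global smooth solutions. We fix $R>0$ and always assume that
\begin{equation}\label{support}
(u,u_t)(0,x)=(-1,0)\qquad\text{for }|x|\ge R .
\end{equation}
For the global result we will also assume that
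\begin{equation}\label{growth}
(|u|-1)^2+|\psi(u)-\psi(\bar u)|\le CF(u)\qquad\text{for }|u|\ge1 .
\end{equation}
This holds whenever $f$ is a polynomial.

\subsection{the hypersurface}
Let $T_*>0$ and $0<T^*\le\infty$. Let $I\subset(-T_*,T^*)\times\R^n$ be an open set that is bounded on compact time intervals and lies on one side of its relative boundary $\Gamma$. We assume that $\Gamma$ is a smooth embedded timelike hypersurface, and we write $I_t,\Gamma_t$ for the time slices. Near any compact part of $\Gamma$ there is a smooth signed distance $d$, positive in $I$, with ${\bf h}(\nabla d,\nabla d)=1$. We assume that
\begin{equation}\label{pmc}
\divf_{\bf h}\nabla d=\kappa\qquad\text{on }\Gamma .
\end{equation}
This is the prescribed mean curvature equation of \cite{gj}. We do not restrict the initial velocity.

Now suppose that ${\bf h}={\bf m}$, that $T^*=\infty$, and that $\kappa$ is a negative constant. After a dilation $\kappa=-n$, and \eqref{nlw} becomes \eqref{nlwV}. The outward unit normal $\nu$ of $\Gamma$ takes values in de Sitter space $\dS=\{|x|^2-t^2=1\}$. We say that $\Gamma$ is \emph{expanding} if $\nu$ maps the complement of a compact subset of $\Gamma\cap\{t\ge0\}$ diffeomorphically onto some set $\dS\cap\{t>t_*\}$, and if the inverse map $\Psi$ satisfies
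\begin{equation}\label{expanding}
|\nabla^j(D\Psi-\mathrm{Id})|\le Ct^{-\mu}\qquad\text{for }0\le j\le4\text{ and some }\mu>0 .
\end{equation}
Here $D\Psi$, the inverse of the shape operator, is regarded as a tensor on $\dS$. Norms are taken in the Riemannian metric obtained by reversing the sign of the metric of $\dS$ orthogonally to the spheres $t=\text{const}$.

Condition \eqref{expanding} says that $\Gamma$ becomes umbilic at some power rate. It allows the center of the limiting hyperboloid to depend on the direction. A sphere of radius $r(t)$ and Lorentz factor $\gamma=(1-\dot r^2)^{-1/2}$ conserves $r^{n-1}\gamma-r^n$, so its spatial principal curvatures are $\gamma/r=1+\text{const}\cdot r^{-n}$. Thus every spherical solution with $r\to\infty$ is expanding. Our definition is modelled on the decay that Wong \cite{wong} proves, in this same gauge, for all small perturbations of these spheres. We do not use his results in our proofs.

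\subsection{the relative energy}
Given $T_0<T^*$, choose $r_0>0$ so that $d$ is defined on a tube $\{|d|\le r_0\}$ for $0\le t\le T_0$. Fix $\chi\in C_c^\infty(-r_0,r_0)$ with $\chi(0)=1$ and $0\le\chi(r)\le1-c\min(r^2,1)$. Set
\[
\xi=\chi(d)\,Dd,\qquad\vt=(1-\chi(d)^2)^{1/2},
\]
with $\xi=0$ and $\vt=1$ outside the tube. Thus $\vt$ is Lipschitz, and is comparable to $|d|$ in the tube. Define
\[
A=Du-\frac1\e f(u)\,\xi,\qquad\vp=|\psi(\bar u)-c_0\one_I|,
\]
and
\begin{equation}\label{e.def}
e=\e|A|^2+\frac1\e\vt^2F(u)+\vt\vp,\qquad\cE(t)=\int_{\R^n}e(t,x)\,dx .
\end{equation}
A different choice of $\chi$ changes $e$ by at most a bounded factor. Note that $\vp$ is comparable to $|\bar u-\sign_I|^2$, and that
\begin{equation}\label{controls}
\vt^2e_\e(u)\le Ce,\qquad\text{where }e_\e(u):=\e|Du|^2+\frac1\e F(u).
\end{equation}

Let $q'=f(q)$ and $q(0)=0$. The \emph{standard data} are the Cauchy data at $t=0$ of the function $q(d/\e)$, joined to $\sign_I$ by a fixed cutoff away from $\Gamma$. For this function $A=\e^{-1}(1-\chi)f\,Dd$ near $\Gamma$, and $q$ tends to $\pm1$ exponentially. Hence
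\begin{equation}\label{standard}
\cE(0)\le C\e^2,\qquad\|u(0)-\sign_{I_0}\|_{L^2}^2\le C\e .
\end{equation}

\subsection{main theorem}
We first state the result on bounded intervals.

\begin{theorem}\label{T.finite}
Let $T_0<T^*$. There is a constant $C$ such that, for $\e\in(0,1]$ and $0\le t\le T_0$, every smooth solution of \eqref{nlw}, \eqref{support} satisfies
\[
\cE(t)\le C\cE(0),\qquad
\|u(t)-\sign_{I_t}\|_{L^2}^2\le C\|u(0)-\sign_{I_0}\|_{L^2}^2+\frac C\e\cE(0).
\]
\end{theorem}

By \eqref{controls}, \eqref{standard} and time reversal, this gives the estimates of the main theorem of \cite{gj}, without the hypotheses that $\Gamma$ starts from rest and that $h_{0i}=0$.

Our main result allows $T_0=\infty$. Let $\sfd$ denote the Euclidean distance in $\R^{1+n}$ to $\Gamma\cap\{t\ge0\}$.

\begin{theorem}\label{T.main}
Let ${\bf h}={\bf m}$ and $\kappa=-n$, assume \eqref{growth}, and let $\Gamma$ be expanding. There are constants $\delta_0,C>0$, depending only on $f,\Gamma,R$ and the cutoff used in $\cE(0)$, with the following property.

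Let $0<\e\le\delta\le\delta_0$, and let $u$ be a smooth solution of \eqref{nlw}, \eqref{support} on $[0,\infty)\times\R^n$ with $\cE(0)\le\delta^2$. Then for all $T\ge1$ and $L\ge1$,
\begin{align}
\int_0^T\!\!\int_{\R^n}\min(\sfd,1)^2\,e_\e(u)\ dx\,dt&\le C\delta^2\,T^{n+1},\label{main1}\\
\int_0^T\!\!\int_{\{\sfd<L\}}|u-\sign_I|^2\ dx\,dt&\le C(\delta+\delta^2L)\,T^n.\label{main2}
\end{align}
For the standard data one may take $\delta=C\e$.
\end{theorem}

\subsection{discussion}
Taking $L$ comparable to $T$ in \eqref{main2} bounds the integral over all of $\R^n$. In particular, for the standard data,
\[
\frac1{|I\cap\{0<t<T\}|}\int_0^T\!\!\int_{\R^n}|u-\sign_I|^2\le C\Big(\frac\e T+\e^2\Big)\qquad\text{for every }T\ge1 .
\]
The proof also shows that every part of the wall, seen in its own rest frame, keeps the optimal profile for all time, up to an error of energy $C\delta^2$; see Proposition \ref{P.main}.

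Estimate \eqref{main1} is optimal, and so is \eqref{main2} for $L\le1/\delta$. Both can fail for global hypersurfaces that are not expanding. These claims are checked in Section \ref{ss:sharp}.

We do not know whether the term $\delta^2L$ in \eqref{main2} can be dropped. It matters only at distances larger than $1/\delta$ behind the front, where it accounts for radiation whose decay we do not prove.

\section{coordinates adapted to a null direction}\label{S:adapted}

From now on, except in Section \ref{ss:identity}, we assume the hypotheses of Theorem \ref{T.main}. We may suppose that $\mu<1$.

\begin{proposition}\label{P.Phi}
There are a continuous map $p:S^{n-1}\to\R^n$ and constants $\tau_0,C_\Gamma$ such that the following hold with $b(\tau)=C_\Gamma e^{-\mu\tau}$. For each $\omega$ we use the coordinates \eqref{coords} based at $p(\omega)$.

{\rm(a)} In the region $\{\tau\ge\tau_0,\ s\ge-2\}$ we have $I=\{|y|<2,\ s<\sigma(y)+\beta(\tau,y)\}$, where $\beta$ and its derivatives of order at most $5$ are bounded by $b(\tau)$.

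{\rm(b)} There is a diffeomorphism $\Phi$ of $\{\tau\ge\tau_0,\ s\ge-\frac18\}$ onto its image that preserves $\tau$ and the sign of $s$, and is the identity unless $\frac12<\rho<\frac32$. The map $\Phi-\mathrm{id}$ and its derivatives of order at most $4$ are bounded by $b(\tau)$. Moreover $I=\Phi^{-1}(\{\rho<1\})$ in this region, and $d\circ\Phi^{-1}=1-\rho$ where $|1-\rho|\le\frac14$.

{\rm(c)} Let $\varrho_\Gamma(x)=\max_\omega(x-p(\omega))\cdot\omega$. For large $t$, the set $I_t$ is convex and
\[
\{x:2t(\varrho_\Gamma(x)-t)\le\tfrac12\}\ \subset\ I_t\ \subset\ \{x:2t(\varrho_\Gamma(x)-t)<2\}.
\]
\end{proposition}

The proof is given in Section \ref{S:Phi}.

Fix $\omega$. Let ${\bf g}=(\Phi^{-1})^*{\bf m}$, and set
\[
\sfj=(\det{\bf g}/\det{\bf m})^{1/2},\qquad G^{\alpha\beta}=\sfj g^{\alpha\beta},\qquad\cK=H\cap\{\tfrac12\le\rho\le\tfrac32\}.
\]
On $H$, the difference ${\bf g}-{\bf m}$ is supported in $\cK$ and is $O(b)$ in $C^3$. The level sets of $\tau$ and the horizon remain null, so
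\begin{equation}\label{null}
G^{\tau\tau}=0,\qquad G^{ss}|_{s=0}=0 .
\end{equation}
In the straightened coordinates we take $r_0=\frac14$. Then $d=1-\rho$, $\xi$ and $\vt$ are the same for both metrics, and they do not depend on $\tau$. By \eqref{pmc}, the functions
\[
k_{\bf g}=-n-\divf_{\bf g}\xi,\qquad k_{\bf m}=-n-\divf_{\bf m}\xi
\]
both vanish on $\{\rho=1\}$. Therefore
\begin{equation}\label{kest}
|k_{\bf m}|\le C\vt,\qquad|\sfj k_{\bf g}-k_{\bf m}|+|\partial_\tau(\sfj k_{\bf g})|\le Cb\,\vt\one_\cK .
\end{equation}

\section{weighted energy estimates on null hyperplanes}\label{S:energy}

Fix $\omega$. For small $a\in\R$ define
\[
u^a(\tau,s,y)=u(\tau,s+ae^\tau,y),\qquad v^a=u^a\circ\Phi^{-1}.
\]
The function $u^a$ is the translate of $u$ by $a$ in the variable $x^-$, so $v^a$ solves \eqref{nlw} for the metric ${\bf g}$. We set $u=-1$ for $t<0$. By \eqref{support} and finite propagation speed, for large $\tau$ the function $v^a$ is smooth and $v^a(\tau,\cdot)+1$ has compact support in $H$.

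For $z\in\omega^\perp$ and a function $v$ on $H$, let
\[
E_z[v]=\int_He_z,\qquad e_z=\e(4sA_s^2+|A_y|^2)+\frac1\e\vt^2F(v)+\vt\vp,
\]
where $A,\vt,\vp$ are formed from $d=1-(s+|y-z|^2)^{1/2}$ and $I=\{d>0\}$. When no center is mentioned we take $z=0$. For a function of $(\tau,s,y)$ we also define
\begin{align*}
N(\tau)&=E_0[v(\tau)]+\int_\cK\e A_s^2,\\
\cD(\tau)&=N(\tau)+\int_H\frac{\e v_\tau^2}{(1+s)^2}+\int_{\cK\cap\{s=0\}}\e|A_y|^2\,dy .
\end{align*}
The goal of this section is the following.

\begin{proposition}\label{P.main}
There are $\tau_1\ge1$ and $C$ such that the following holds if $\delta_0$ is small. For every $\omega$ there exist $a\in\R$ and $z:[\tau_1,\infty)\to\omega^\perp$, with $|a|+|z(\tau_1)|\le C\delta$, such that $v=v^a$ satisfies
\begin{gather}
E_{z(\tau)}[v(\tau)]\le C\delta^2,\qquad|z(\tau)-z(\tau')|\le C\delta(1+|\tau-\tau'|),\label{P1}\\
\int_{\tau_1}^\tau\cD\le C\delta^2\tau^3\label{P2}
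\end{gather}
for all $\tau,\tau'\ge\tau_1$.
\end{proposition}

\subsection{differential energy identity}\label{ss:identity}
This subsection is set in the generality of Theorem \ref{T.finite}. Indices are raised with the Lorentzian metric.

\begin{lemma}\label{L.id}
Let $u$ solve \eqref{nlw}, and let $X$ be a vector field with $Xd=0$ on the support of $\chi(d)$. Set
\[
k=\kappa-\divf\xi,\qquad\cL=\frac\e2A^\alpha A_\alpha+\frac1\e\vt^2F(u),\qquad\cJ^\alpha=\e A(X)A^\alpha-\cL X^\alpha .
\]
Then $A(X)=Xu$, and
\begin{equation}\label{identity}
\divf\cJ=\e A^\alpha A_\beta\nabla_\alpha X^\beta-\cL\divf X+kf(u)Xu .
\end{equation}
\end{lemma}

\begin{proof}
We have $\xi(X)=0$ and $\xi^\alpha\xi_\alpha=1-\vt^2$, and the form $\xi$ is closed. Using the equation and $F'=ff'$, we find
\begin{align*}
\e\nabla^\alpha A_\alpha&=\e^{-1}\vt^2F'(u)-f'(u)A^\alpha\xi_\alpha+kf(u),\\
\e(\nabla_\alpha A_\beta-\nabla_\beta A_\alpha)&=-f'(u)(A_\alpha\xi_\beta-A_\beta\xi_\alpha).
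\end{align*}
The second formula gives
\[
\e A^\alpha X^\beta\nabla_\alpha A_\beta=X\Big(\frac\e2A^\alpha A_\alpha\Big)+f'(u)A(X)A^\alpha\xi_\alpha .
\]
When we add $A(X)$ times the first formula, the terms containing $f'(u)A^\alpha\xi_\alpha$ cancel. Since $X\vt^2=0$, the sum is $X\cL+kf(u)Xu$. This is \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.finite}]
Choose $\zeta\in C_c^\infty(-r_0,r_0)$ with $0\le\zeta\le1$ and $\zeta=1$ on the support of $\chi$. Let $X=\partial_t-\zeta(d)(\partial_td)\nabla d$. Lemma \ref{L.id} applies to $X$, and
\[
{\bf h}(X,X)=h_{00}-(2\zeta-\zeta^2)(\partial_td)^2\le-c .
\]
Deforming $\zeta$ to $0$ shows that $X$ is future directed. By finite propagation speed, all our integrands are supported in a fixed compact set.

By \eqref{pmc} we have $|k|\le C\vt$. Also $|X\vp|\le|f(u)Xu|$ off $\Gamma$, and $\vt|f(u)Xu|\le Ce$. Hence
\[
|\divf(\vt\vp X-\cJ)|\le Ce .
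\]
The part of $\cJ$ that is quadratic in $A$ is the usual energy current of the wave equation, with $A$ in place of a gradient. Since $X$ is timelike, the flux density of $\vt\vp X-\cJ$ through a time slice is comparable to $e$. The first estimate now follows from Gr\"onwall's inequality.

Since $X$ is tangent to $\Gamma$, we also have, as distributions,
\[
\divf(|u-\sign_I|^2X)\le C|u-\sign_I|^2+|Xu|^2 .
\]
As $|Xu|^2\le Ce/\e$, the second estimate follows in the same way.
\end{proof}

\begin{remark}\label{R.flux}
The flux density of the same current through a null hyperplane is comparable to $e$, with $A$ replaced by its restriction to the hyperplane. By the divergence theorem, the integral of this quantity over the part of the hyperplane where $0\le t\le T_0$ is also at most $C\cE(0)$.
\end{remark}

\subsection{stability of the profile}
In the rest of this section, constants depend only on $n,f,\mu$ and the $C^2$ norm of $h$, unless we say otherwise, and $\e$ is small. We write
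\[
\wt\vp=\psi(v)-c_0\one_I,\qquad\br E=\e+E^{1/2}+E .
\]
Assumption \eqref{growth} implies
\begin{equation}\label{phit}
|\wt\vp|+|v-\sign_I|^2\le C(\vp+F(v)).
\end{equation}
Let $\varpi$ be $c_0$ times the pullback of the Dirac mass by $d$, that is,
\[
\int_Hh\,d\varpi=2c_0\int_{|y|<1}h(\sigma(y),z+y)\,dy .
\]

\begin{lemma}\label{L.weak}
Let $v+1\in C_c^1(H)$ and $E=E_z[v]$. Then
\begin{equation}\label{weak1}
\int\frac1\e F\le C(1+E),\qquad\int(\vp+|\wt\vp|)\le C\br E,\qquad\int\vt|\wt\vp|\le C(E+\e^2).
\end{equation}
For every bounded Lipschitz function $h$,
\begin{equation}\label{weak2}
\Big|\int\frac1\e f(v)^2h-\int h\,d\varpi\Big|\le C\|h\|_{W^{1,\infty}}\br E .
\end{equation}
For admissible $h$,
\begin{equation}\label{weak3}
J_h[v]=c_0\int_{|y|<1}\sigma\,h(\sigma,z+y)\,dy+O(\br E),\qquad P_h[v]=O(\br E).
\end{equation}
Finally, if $E\le1$ and $\frac12\le\lambda\le2$, then for every $z'$,
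\begin{equation}\label{triangle}
E_{z'}[v(\lambda\,\cdot,\cdot)]\le C\big(E+|\lambda-1|^2+|z-z'|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We may take $z=0$. The field $W=-\rho^{-1}(2s\partial_s+y\cdot\partial_y)$ is tangent to $\partial H$. It satisfies $Wd=1$ and $A(W)^2\le4sA_s^2+|A_y|^2$. By the definition of $A$,
\begin{equation}\label{bog}
\frac1\e f^2=\chi(d)\,W\psi(v)-\chi(d)fA(W)+\frac2\e\vt^2F .
\end{equation}
After an integration by parts, the integral of the first term on the right is at most $C+C\int F$. That of the second is at most $\frac1{2\e}\int f^2+E$. This gives the first bound in \eqref{weak1}. Since $|\{\vt<r\}|\le Cr$ for $r\le\frac12$, we have $\int\vp\le Cr+E/r$, and hence
\begin{equation}\label{phiL1}
\int\vp\le C(E^{1/2}+E).
\end{equation}
The rest of \eqref{weak1} follows from \eqref{phit} and $\vt F\le\e^{-1}\vt^2F+\e F$.

To prove \eqref{weak2}, multiply \eqref{bog} by $h$. The last two terms contribute $O(\br E)$. In the first, integrate by parts, replace $\psi(v)$ by $c_0\one_I$ using \eqref{weak1}, and integrate by parts again.

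Next we use the identity
\begin{equation}\label{quad}
\e v_\alpha v_\beta=\frac1\e f^2\xi_\alpha\xi_\beta+f\,(A_\alpha\xi_\beta+A_\beta\xi_\alpha)+\e A_\alpha A_\beta .
\end{equation}
It shows that in $J_h$ and $P_h$ we may replace
\begin{equation}\label{triple}
\big(\e Dv\otimes Dv,\ \e^{-1}F(v),\ \psi(v)\big)\qquad\text{by}\qquad\big(\varpi\,Dd\otimes Dd,\ \tfrac12\varpi,\ c_0\one_I\big)
\end{equation}
with an error $O(\br E)$. On the support of $\varpi$ we have $d_s=-\frac12$ and $d_y=-y$. This gives the formula for $J_h$. For $P_h$ we obtain $c_0$ times the integral over $\{|y|<1\}$ of
\[
(\sigma m_s-m)+y\cdot m_y-(1+|y|^2)m_s+nm=\divf_y\big(y\,m(\sigma(y),y)\big).
\]
This integral vanishes, because $m=0$ when $s=0$.

Finally, suppose that $e,e'$ are the relative energy densities of one function with respect to two triples $(\xi,\vt,I)$ and $(\xi',\vt',I')$. If $|\xi-\xi'|+|\vt-\vt'|\le\gamma$, and $\vt'\le\gamma$ on $I\triangle I'$, then
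\begin{equation}\label{compare}
e'\le C\big(e+\gamma^2\e^{-1}F+\gamma\vp+\gamma\one_{I\triangle I'}\big).
\end{equation}
After a change of variables this applies with $\gamma=C(|\lambda-1|+|z-z'|)$ and $|I\triangle I'|\le C\gamma$. Then \eqref{triangle} follows from \eqref{weak1} and \eqref{phiL1}.
\end{proof}

We will use the following part of \cite[Theorem 1.1]{fj}. If $\Omega\subset\R^{n+1}$ has finite perimeter and the volume of the ball $\BB_r$, then for some point $X_0$,
\begin{equation}\label{FJ}
\int_{\partial^*\Omega}\Big|\nu_\Omega(X)-\frac{X-X_0}{|X-X_0|}\Big|^2d\mathcal H^n\le C(n)\big(\Per(\Omega)-\Per(\BB_r)\big).
\end{equation}
By the divergence theorem, the left side equals $2\Per(\Omega)-2n\int_\Omega|X-X_0|^{-1}$, and this expression vanishes for the ball $\BB_r(X_0)$. Since the two sets have equal volume, it follows that
\begin{equation}\label{FJ2}
\int_{\Omega\triangle\BB_r(X_0)}\Big|\frac1{|X-X_0|}-\frac1r\Big|\,dX\le C\big(\Per(\Omega)-\Per(\BB_r)\big).
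\end{equation}

\begin{lemma}\label{L.iso}
There is $c>0$ with the following property. Suppose that $w+1\in C_c^1(H)$, $\int_H\psi(\bar w)=S_0$ and $S[w]\le S_0+c$. Then for some $z$,
\[
0\le E_z[w]\le C\big(S[w]-S_0+C\e^2\big).
\]
\end{lemma}

\begin{proof}
We identify functions on $H$ with functions on $\R^{n+1}$ as in \eqref{lift}. Under this identification $\divf_{\bf m}\xi$ is the Euclidean divergence of $\xi$, since both Laplacians act on functions of $\rho$ as $\partial_\rho^2+\frac n\rho\partial_\rho$. Expanding the square and integrating by parts, we find for any $w$ and any center $z$ that
\begin{equation}\label{Sident}
S[w]-S_0=\int_H\frac\e2(4sA_s^2+|A_y|^2)+\frac1\e\vt^2F+k_{\bf m}\wt\vp .
\end{equation}

{\bf Step 1.} The hypotheses and \eqref{growth} give $\int F(w)\le C\e$ and $S[\bar w]\le S[w]$. For $0<l<c_0$ let $\Omega_l=\{\psi(\bar w)>l\}\subset\R^{n+1}$, and define $r_l$ by $|\BB_{r_l}|=|\Omega_l|$. Call $l$ \emph{central} if $\frac13c_0\le l\le\frac23c_0$. For central $l$,
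\[
|\psi(\bar w)-c_0\one_{\Omega_l}|\le CF(w),\qquad\text{and hence}\qquad|r_l-1|\le C\e .
\]
Also $\int\vt F\le C\e E_z[w]^{1/2}$ by the Cauchy--Schwarz inequality. Inserting these facts in \eqref{Sident}, we obtain for central $l$ and every $z$
\begin{equation}\label{onelevel}
\frac14E_z[w]\le S[w]-S_0+C\e^2+C\int_{\Omega_l\triangle\BB_1(0,z)}\vt .
\end{equation}

{\bf Step 2.} Let $w^*+1$ be the symmetric decreasing rearrangement of $\bar w+1$ in $\R^{n+1}$. Then $S[w^*]\le S[w]$, and Step 1 applies to $w^*$. For $z=0$ the last integral in \eqref{onelevel} is now $O(\e^2)$. So if $C_*$ is large,
\[
\e^2+\frac14E_0[w^*]\le\Delta:=S[w]-S_0+C_*\e^2 .
\]
The function $\Per(\BB_r)-n|\BB_r|$ has derivative $n(n+1)|\BB|r^{n-1}(1-r)$. Hence it is at least $|\BB|-C\int_{\BB_r\triangle\BB}\vt$. The coarea formula now gives
\begin{align*}
\pi S[w]&\ge\int_0^{c_0}\big(\Per(\Omega_l)-n|\Omega_l|\big)\,dl\\
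&\ge\pi S_0+\int_0^{c_0}\big(\Per(\Omega_l)-\Per(\BB_{r_l})\big)\,dl-C\int_0^{c_0}\!\!\int_{\BB_{r_l}\triangle\BB}\vt\ dX\,dl .
\end{align*}
The double integral is the integral of $\vt\vp$ for the function $w^*$, so it is at most $C\Delta$. Thus some central $l$ satisfies $\Per(\Omega_l)-\Per(\BB_{r_l})\le C\Delta$.

{\bf Step 3.} For this $l$, \eqref{FJ2} provides $X_0=(Z_0,z)$ with
\[
\int_{\Omega_l\triangle\BB_{r_l}(X_0)}\min\big(\big||X-X_0|-r_l\big|,1\big)\,dX\le C\Delta .
\]
As in \eqref{phiL1}, this implies $|\Omega_l\triangle\BB_{r_l}(X_0)|\le C\Delta^{1/2}$. The set $\Omega_l$ is invariant under $Z\mapsto-Z$, and $\Delta$ is small, so $|Z_0|\le C\Delta^{1/2}$. Replacing $\BB_{r_l}(X_0)$ by $\BB_1(0,z)$ therefore changes the last integrand by $O(\Delta^{1/2})$. It changes the domain by a set of measure $O(\Delta^{1/2})$, on which the integrand is $O(\Delta^{1/2})$. Hence the last integral in \eqref{onelevel} is $O(\Delta)$, and the lemma follows.
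\end{proof}

\subsection{weighted energy estimates}
The next lemma contains the versions of \eqref{Smono} and \eqref{virial} for the metric ${\bf g}$, together with an estimate that controls their error terms.

\begin{lemma}\label{L.three}
Assume that $\tau_1$ is large and $b_1:=b(\tau_1)$ is sufficiently small. Let $v=v^a$, write $E_0(\tau)=E_0[v(\tau)]$, and put $N_1=E_0(\tau_1)+\int_H\e A_s^2|_{\tau_1}$. Then for $\tau\ge\tau_1$ and admissible $h$,
\begin{align}
N(\tau)+\int_{\tau_1}^\tau\cD&\le C\Big(N_1+\e^2+E_0(\tau)+\int_{\tau_1}^\tau E_0\Big),\label{estA}\\
S[v(\tau)]-S_0&\le C\Big(N_1+\e^2+bN(\tau)+\int_{\tau_1}^\tau b\cD\Big),\label{estB}\\
\Big|J_h[v]\Big|_{\tau_1}^\tau-\int_{\tau_1}^\tau P_h[v]\Big|&\le C\Big(b_1\br{N_1}+b\br{N(\tau)}+\int_{\tau_1}^\tau b\br\cD\Big).\label{estC}
\end{align}
\end{lemma}

\begin{proof}
Note that $A_\tau=v_\tau$. For any $X$ with $X\rho=0$, the current of Lemma \ref{L.id} satisfies
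\begin{equation}\label{balance}
\frac d{d\tau}\int_H(-\sfj\cJ^\tau)+\int_{\{s=0\}}\sfj\cJ^s+\int_H\sfj\divf\cJ=0 .
\end{equation}
By \eqref{null}, $\cJ^\tau$ does not involve $A_\tau$, and $\cJ^s|_{s=0}$ does not involve $A_s$.

{\bf Step 1: proof of \eqref{estA}.} We first evaluate $\cJ$ and the right side of \eqref{identity} with the coefficients of ${\bf m}$. Let $\sfw(s)=2-(1+s)^{-1}$. For $X=\sfw\partial_\tau$ we get
\begin{gather*}
-\cJ^\tau=\sfw\Big[\frac\e2(4sA_s^2+|A_y|^2)+\frac1\e\vt^2F\Big],\qquad\cJ^s|_{s=0}=2\e A_\tau^2,\\
\divf\cJ-\sfw k_{\bf m}\partial_\tau\wt\vp=\e\sfw'(2A_\tau^2+4sA_\tau A_s)\ge\e\sfw'A_\tau^2-Ce_0 .
\end{gather*}
Next let $Y=y\cdot\partial_y-2|y|^2\partial_s$, so that $Y\rho=0$. Let $\zeta=\zeta(\rho)$ be a cutoff that equals $1$ on $\cK$ and is supported in $\{\frac14<\rho<2\}$. For $X=\zeta^2Y$ we get
\begin{align*}
-\cJ^\tau&=\e\zeta^2(4|y|^2A_s^2-2A_s\,y\cdot A_y),\\
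\cJ^s|_{s=0}&=\zeta^2\big(2\e A_\tau\,y\cdot A_y+\e|y|^2|A_y|^2+2\e^{-1}|y|^2\vt^2F\big),\\
\divf\cJ&=\zeta^2\big[\e|A_y-2yA_s|^2-(n-1)\cL+k_{\bf m}fA(Y)\big]\\
&\qquad+2\e\zeta\zeta'\rho^{-1}A(Y)(A_\tau+2sA_s+y\cdot A_y).
\end{align*}
In the last formula, the only multiple of $A_s^2$ without a factor $s$ is the positive term $4\e\zeta^2|y|^2A_s^2$. This is the red-shift effect. Since $s+|y|^2\ge\frac1{16}$ on the support of $\zeta$, it follows that
\[
\divf\cJ\ge c\e\zeta^2A_s^2-C\e\sfw'A_\tau^2-Ce_0 .
\]

Now take $X=M\sfw\partial_\tau+\zeta^2Y$, with $M$ a large constant. Then $-\cJ^\tau$ is comparable to $\e((s+\zeta^2)A_s^2+|A_y|^2)+\e^{-1}\vt^2F$, and
\begin{gather*}
\cJ^s|_{s=0}\ge c\e A_\tau^2+c\zeta^2(\e|A_y|^2+\e^{-1}\vt^2F),\\
\divf\cJ\ge M\sfw k_{\bf m}\partial_\tau\wt\vp+c\e(\zeta^2A_s^2+\sfw'A_\tau^2)-Ce_0 .
\end{gather*}
Passing from ${\bf m}$ to ${\bf g}$ changes the coefficients by $O(b)\one_\cK$. By \eqref{kest} and the remark after \eqref{balance}, the same three bounds hold for the integrands in \eqref{balance} when $b_1$ is small. We integrate in $\tau$ and estimate $\int\sfw k_{\bf m}\wt\vp$ at both endpoints by \eqref{weak1}. This gives \eqref{estA}.

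{\bf Step 2: proof of \eqref{estB}.} Let $i,j$ run over the variables $s,y$, and define
\[
B_{\bf g}=\int_H\frac\e2G^{ij}A_iA_j+\frac\sfj\e\vt^2F+\sfj k_{\bf g}\wt\vp .
\]
For $X=\partial_\tau$, identity \eqref{balance} reads
\[
B_{\bf g}'=-\int_{\{s=0\}}\e A_\tau G^{s\beta}A_\beta+\int_H\frac\e2(\partial_\tau G^{\alpha\beta})A_\alpha A_\beta+\frac{\partial_\tau\sfj}\e\vt^2F+\partial_\tau(\sfj k_{\bf g})\wt\vp .
\]
On the horizon we have $G^{s\tau}\ge1$, $G^{ss}=0$ and $|G^{sy}|\le Cb\one_\cK$. Together with \eqref{kest} and \eqref{weak1}, this yields $B_{\bf g}'\le Cb(\cD+\e^2)$. By \eqref{Sident}, $B_{\bf g}$ differs from $S[v]-S_0$ by at most $Cb(N+\e^2)$. Since $B_{\bf g}(\tau_1)\le C(N_1+\e^2)$, we obtain \eqref{estB}.

{\bf Step 3: proof of \eqref{estC}.} Consider the stress-energy tensor
\[
{\mathsf T}=\e Dv\otimes Dv-\Big(\frac\e2g^{\alpha\beta}v_\alpha v_\beta+\frac1\e F-n\psi\Big){\bf g}.
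\]
It is a linear function of the first triple in \eqref{triple}, which we call $\Xi_v$. Call the second triple $\Xi_\Gamma$. With $X=sh\,\partial_s$, define a linear functional of such triples by
\[
\mathcal R_{\bf g}=\int_H\sfj\,{\mathsf T}^\tau{}_\beta X^\beta\Big|_{\tau_1}^\tau-\int_{\tau_1}^\tau\!\!\int_H\sfj\,{\mathsf T}^\alpha{}_\beta\nabla_\alpha X^\beta .
\]
Define $\mathcal R_{\bf m}$ in the same way. The left side of \eqref{estC} is $|\mathcal R_{\bf m}\Xi_v|$.

Since $X=0$ on the horizon, these functionals vanish whenever ${\mathsf T}$ is divergence free. In particular $\mathcal R_{\bf g}\Xi_v=0$. The tensor associated with $\Xi_\Gamma$ is $(Dd\otimes Dd-{\bf g})\varpi+nc_0\one_I{\bf g}$. Its divergence is $(\divf_{\bf g}\nabla d+n)\varpi\,Dd=0$, and the same is true for ${\bf m}$. Therefore
\[
\mathcal R_{\bf m}\Xi_v=(\mathcal R_{\bf m}-\mathcal R_{\bf g})(\Xi_v-\Xi_\Gamma).
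\]
The coefficients of $\mathcal R_{\bf m}-\mathcal R_{\bf g}$ are supported in $\cK$ and are $O(b)$ in $C^1$. By \eqref{null}, its endpoint terms do not involve $v_\tau$. Now \eqref{estC} follows from \eqref{weak1}, \eqref{weak2} and \eqref{quad}.
\end{proof}

\subsection{choice of the horizon}

\begin{proof}[Proof of Proposition \ref{P.main}]
We will choose large constants $K$, $\Lambda$ and $\tau_1$, in this order, and then $\delta_0$. The constants $C,c$ do not depend on $\Lambda$ or $\tau_1$. For $v=v^a$ set
\[
B=S[v]-S_0,\qquad U=J_1[v]-S_0,\qquad\lambda=S_0^{-1}\int_H\psi(\bar v),
\]
and
\[
\wt U(\tau)=U(\tau_1)+\int_{\tau_1}^\tau(U-B).
\]
Recall that $U-B=P_1[v]$. The function $\wt U$ is continuous in $(a,\tau)$.

{\bf Step 1: the initial slice.} By Remark \ref{R.flux}, there is $\delta_1=C(\tau_1)\delta\ge\e$ such that $v^0(\tau_1)$ satisfies
\[
\int_{\{s\ge-1/10\}}\e\big((1+|s|)A_s^2+|A_y|^2\big)+\frac1\e\vt^2F+\vt\vp\le\delta_1^2 .
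\]
Here $C(\tau_1)$ also depends on $\Gamma$ and $R$, but not on $\omega$. The proof of \eqref{weak1}, with a cutoff in $s$, shows that over $\{s\ge-\frac1{20}\}$ we have $\int F\le C\e$ and $\int\vp\le C\delta_1$.

Write $\bar a=ae^{\tau_1}$. On the slice $\tau=\tau_1$ we have $v^a=v^0\circ\Theta$, where $\Theta$ is the conjugate by $\Phi$ of the translation $s\mapsto s+\bar a$. The difference between $\Theta$ and this translation is $O(b_1|\bar a|)$ in $C^1$ and is supported in a fixed compact set. Hence \eqref{compare} and a change of variables give
\begin{gather*}
N_1\le C(\delta_1^2+\bar a^2),\\
J_1[v^a(\tau_1)]=\int2\e(s-\bar a)_+(v^0_s)^2+O(b_1|\bar a|).
\end{gather*}
The derivative of the last integral with respect to $\bar a$ is $-\int_{\{s>\bar a\}}2\e(v^0_s)^2$. By \eqref{weak3}, this derivative is at most $-c$ for small $\bar a$, and $J_1[v^0(\tau_1)]=S_0+O(\delta_1)$. We can therefore fix $K$ so that
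\begin{equation}\label{ends}
U(\tau_1)>\delta_1\ \text{ if }\bar a=-K\delta_1,\qquad U(\tau_1)<-\delta_1\ \text{ if }\bar a=K\delta_1 .
\end{equation}
From now on $|\bar a|\le K\delta_1$. Then $N_1\le C\delta_1^2$ and $|\lambda(\tau_1)-1|\le C\delta_1$.

{\bf Step 2: a continuity argument.} Suppose that $|\wt U|\le\delta_1$ on some interval $[\tau_1,\tau_2]$, and write $\hat\tau=1+\tau-\tau_1$. We claim that on this interval
\begin{equation}\label{boot}
E_0(\tau)\le\Lambda^2\delta_1^2\hat\tau^2,\qquad|\lambda-1|\le\Lambda\delta_1 .
\end{equation}
These bounds hold at $\tau_1$. So it suffices to assume them on an initial subinterval and to improve both by a factor $2$ there. This occupies Steps 2--4.

By \eqref{estA} we have
\begin{equation}\label{cubic}
N(\tau)+\int_{\tau_1}^\tau\cD\le C\Lambda^2\delta_1^2\hat\tau^3 .
\end{equation}
Since $b=b_1e^{-\mu(\tau-\tau_1)}$, the right side of \eqref{estB} is at most $C(1+b_1\Lambda^2)\delta_1^2$. If $\Lambda\delta_1\le1$, that of \eqref{estC} is at most $Cb_1\Lambda\delta_1$. We take $\tau_1$ so large that
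\begin{equation}\label{small}
B\le C\delta_1^2,\qquad\Big|J_h[v]\Big|_{\tau_1}^\tau-\int_{\tau_1}^\tau P_h[v]\Big|\le\frac{\delta_1}4
\end{equation}
for all the functions $h$ used below, which are uniformly bounded in $C^2$. In particular $|U-\wt U|\le\delta_1/4$.

Let $w(s,y)=v(\tau,\lambda s,y)$. Then $\int_H\psi(\bar w)=S_0$. This rescaling leaves $J_1$ unchanged and divides $S-J_1$ by $\lambda$. Hence
\[
S[w]-S_0=\lambda^{-1}B+(1-\lambda^{-1})U\le C\Lambda\delta_1^2 .
\]
Lemma \ref{L.iso} bounds the same quantity below by $-C\e^2$, and it provides a center $z=z(\tau)$. We obtain
\begin{equation}\label{wclose}
E_z[w]\le C\Lambda\delta_1^2,\qquad|B|\le C\Lambda\delta_1^2 .
\end{equation}

{\bf Step 3: the volume.} Take an admissible $h=h(s)$ with $h=s$ for $s\le3$. Put $h_\lambda(s)=h(\lambda s)$ and $c_1=c_0\int_{|y|<1}\sigma^2\,dy$. By scaling, \eqref{weak3} and \eqref{wclose},
\begin{align*}
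J_h[v]&=J_{h_\lambda}[w]=c_1\lambda+O(\Lambda^{1/2}\delta_1),\\
P_h[v]&=(1-\lambda)J_{sh_\lambda'}[w]+\lambda P_{h_\lambda}[w]=c_1\lambda(1-\lambda)+O(\Lambda^{1/2}\delta_1).
\end{align*}
Define $\wt\lambda=c_1^{-1}\big(J_h[v(\tau_1)]+\int_{\tau_1}^\tau P_h[v]\big)$. If $\Lambda^2\delta_1\le1$, then \eqref{small} and \eqref{boot} give
\[
\wt\lambda=\lambda+O(\Lambda^{1/2}\delta_1),\qquad\wt\lambda'=1-\wt\lambda+O(\Lambda^{1/2}\delta_1).
\]
It follows that $|\lambda-1|\le C\Lambda^{1/2}\delta_1$. For large $\Lambda$ this improves the second bound in \eqref{boot}. By \eqref{triangle} it also gives
\begin{equation}\label{vclose}
E_{z(\tau)}[v(\tau)]\le C\Lambda\delta_1^2 .
\end{equation}

{\bf Step 4: the center.} The function $\psi(\bar v(\tau))$ depends continuously on $\tau$ in $L^1(H)$. By \eqref{vclose}, it is within $C\Lambda^{1/2}\delta_1$ of $c_0\one_{\{s<\sigma(y-z(\tau))\}}$. Hence
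\begin{equation}\label{jumps}
|z(\tau_1)|+\limsup_{\tau'\to\tau}|z(\tau')-z(\tau)|\le C\Lambda^{1/2}\delta_1 .
\end{equation}
Fix $\tau_*$, and let $z_*=z(\tau_*)$. Take an admissible $h$ that equals the component $(y-z_*)_j$ where $s\le3$ and $|y-z_*|\le3$. By \eqref{weak3}, $P_h[v]=O(\Lambda^{1/2}\delta_1)$. Also, whenever $|z(\tau)-z_*|\le2$,
\[
J_h[v]=S_0(z(\tau)-z_*)_j+O(\Lambda^{1/2}\delta_1).
\]
Thus for $|\tau-\tau_*|\le1$, \eqref{small} shows that $|z(\tau)-z_*|$ is either at most $C\Lambda^{1/2}\delta_1$ or larger than $2$. The second alternative is excluded by \eqref{jumps} and connectedness. Summing over unit intervals, we get
\begin{equation}\label{drift}
|z(\tau)-z(\tau')|\le C\Lambda^{1/2}\delta_1(1+|\tau-\tau'|).
\end{equation}
Now \eqref{triangle} gives $E_0(\tau)\le C\Lambda\delta_1^2\hat\tau^2$. For large $\Lambda$ this improves the first bound in \eqref{boot}, and the claim is proved.

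{\bf Step 5: shooting.} We have shown that, as long as $|\wt U|\le\delta_1$,
\begin{equation}\label{transverse}
|\wt U'-\wt U|\le|U-\wt U|+|B|\le\delta_1/2,
\end{equation}
provided $\delta_0$ is small. Let $\mathcal A_\pm$ be the set of $\bar a\in[-K\delta_1,K\delta_1]$ for which there is $\tau\ge\tau_1$ with
\[
\pm\wt U(\tau)>\delta_1,\qquad\pm\wt U>-\delta_1\ \text{ on }[\tau_1,\tau].
\]
These two sets are relatively open and disjoint. By \eqref{ends} they are nonempty. So some $\bar a$ belongs to neither. For this value $|\wt U|<\delta_1$ for all $\tau\ge\tau_1$, because by \eqref{transverse} the function $\wt U$ leaves $[-\delta_1,\delta_1]$ as soon as it reaches an endpoint. Thus \eqref{cubic}, \eqref{vclose}, \eqref{jumps} and \eqref{drift} hold on $[\tau_1,\infty)$, which proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{T.main}}\label{S:proof}

Constants may now depend on $f,\Gamma,R$. For each $\omega$ fix $a(\omega)$ and $z_\omega$ as in Proposition \ref{P.main}. For large $T$ set
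\[
p_T(\omega)=p(\omega)+a(\omega)\omega+z_\omega(\log T),\qquad\ell(\omega)=p_T(\omega)\cdot\omega=p(\omega)\cdot\omega+a(\omega).
\]
By \eqref{P1},
\begin{equation}\label{pT}
|p_T-p|\le C\delta\log T,\qquad|p_{2T}-p_T|\le C\delta,\qquad(p_{2T}-p_T)\cdot\omega=0 .
\end{equation}
By \emph{$\omega$-coordinates} we now mean $\tau$ and $y$ as before, together with
\[
s=x^+(x^--a(\omega))=x^+(x\cdot\omega-t-\ell(\omega)).
\]
In these coordinates $u=v\circ\Phi$, where $v$ is the function in Proposition \ref{P.main}. The set $\Phi^{-1}(\{\rho<1\})$ is now part of a translate $I^\omega$ of $I$ by a vector of length $O(\delta)$.

Fix $R'$ large, so that in particular $u=\sign_I=-1$ for $|x|\ge t+R'$. Let
\[
Q_T=\{T\le t\le2T,\ |x|\le t+R'\}.
\]
On $Q_T\cap\{s\ge0\}$ we have $x^+=2t+O(1)$, $\tau=\log T+O(1)$ and $s\le CT$.

\subsection{comparison of nearby directions}

\begin{lemma}\label{L.compat}
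Let $c_2=\frac1{100}$ and $\theta>0$. If $T_1$ is large enough, and then $\delta_0$ is small enough, the following holds for all $T=2^iT_1$, $i\ge0$. Whenever $|\omega-\omega_0|\le c_2/T$,
\[
\|p_T(\omega)-p_T(\omega_0)\|_T\le\theta,\qquad\text{where }\|x\|_T:=T|x\cdot\omega_0|+|x| .
\]
\end{lemma}

\begin{proof}
In $\omega$-coordinates,
\[
|x-p_T(\omega)|^2-t^2=(1-ae^{-\tau})s+|y-z_\omega(\log T)|^2 .
\]
So by \eqref{P1}, \eqref{weak1} and Proposition \ref{P.Phi}(b), within $Q_T\cap\{(x-p_T(\omega))\cdot\omega>t\}$ the sets
\begin{equation}\label{twosets}
\{u>0\}\qquad\text{and}\qquad\{|x-p_T(\omega)|^2<1+t^2\}
\end{equation}
differ by a set of measure at most $C(\delta+T^{-\mu})$.

Write $p_T(\omega)-p_T(\omega_0)=T^{-1}\alpha\,\omega_0+y_0$ with $y_0\perp\omega_0$, and suppose that this vector has norm $\|\cdot\|_T$ at most $c_2$. Consider the points with
\[
x=p_T(\omega_0)+\Big(t+\frac r{2t}\Big)\omega_0+y,\qquad T\le t\le2T,\quad\tfrac12\le r\le\tfrac32,\quad y\perp\omega_0,\quad|y|\le\tfrac12 .
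\]
They lie in $Q_T$ and in the half-spaces associated with both $\omega$ and $\omega_0$. Among these points, the second set in \eqref{twosets} is given for the two directions by
\[
r<1+2\alpha t/T-|y-y_0|^2+O(T^{-2})\qquad\text{and}\qquad r<1-|y|^2+O(T^{-2}).
\]
Both bounds lie in $(\frac12,\frac32)$, and the volume element is $dt\,dr\,dy/2t$. The functions $1,t/T,y_1,\dots,y_{n-1}$ are linearly independent. So the two sets differ in measure by at least $c(|\alpha|+|y_0|)-CT^{-2}$. Both are close to $\{u>0\}$, and therefore $|\alpha|+|y_0|\le C(\delta+T^{-\mu})$. For large $T_1$ and small $\delta_0$, we conclude that
\begin{equation}\label{gap}
\|p_T(\omega)-p_T(\omega_0)\|_T\le c_2\quad\Longrightarrow\quad\|p_T(\omega)-p_T(\omega_0)\|_T\le\min(\theta,c_2/4).
\end{equation}

Let $T=T_1$. If $\delta_0$ is small, \eqref{pT} shows that the norm in \eqref{gap} is within $c_2/8$ of $\|p(\omega)-p(\omega_0)\|_{T_1}$. The latter is a continuous function on the connected cap $|\omega-\omega_0|\le c_2/T_1$. It vanishes at $\omega_0$, and by \eqref{gap} it omits the value $c_2/2$. So the hypothesis of \eqref{gap} holds on the whole cap. Finally, by \eqref{pT}, the conclusion of \eqref{gap} for $T$ implies its hypothesis for $2T$ on the smaller cap. The lemma follows by induction.
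\end{proof}

The lemma implies that
\begin{equation}\label{ell}
|\ell(\omega)-p_T(\omega_0)\cdot\omega|\le\theta/T\qquad\text{if }|\omega-\omega_0|\le c_2/T .
\end{equation}
Since $|p_T|\le C\log T$, it follows that $\ell$ is continuous. We locate the front by means of the functions
\[
\varrho(x)=\max_\omega\big(x\cdot\omega-\ell(\omega)\big),\qquad\sfs(t,x)=2t(\varrho(x)-t).
\]
The function $\varrho$ is convex, and at almost every point $\nabla\varrho$ is the maximizing direction. Also $|\varrho-\varrho_\Gamma|\le C\delta$.

\begin{lemma}\label{L.cover}
If $\theta$ is fixed small enough and $T_1$ is large, then for each $T=2^iT_1$ there are at most $CT^{n-1}$ directions $\omega_j$ with the following property. Let $(t,x)\in Q_T$ with $\sfs\ge0$, and let $\omega$ attain the maximum in $\varrho(x)$. Then for some $j$ we have $|\omega-\omega_j|\le1/T$, and the $\omega_j$-coordinates of $(t,x)$ satisfy
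\[
|s-\sfs|\le\tfrac1{100}(1+\sfs),\qquad|y-z_{\omega_j}(\tau)|\le\tfrac1{10}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\theta^{1/2}/T$, and let $\{\omega_j\}$ be a maximal $\gamma$-separated set. Write $x-p_T(\omega)=\varrho(x)\omega+y'$, with $y'\perp\omega$. If $y'\ne0$, test the maximum with the direction $\omega\cos\gamma+\frac{y'}{|y'|}\sin\gamma$. By \eqref{ell},
\[
\varrho\ge\varrho\cos\gamma+|y'|\sin\gamma-\theta/T .
\]
Since $\varrho=t+O(1)$, this gives $|y'|\le C\theta^{1/2}$. Choose $j$ with $|\omega-\omega_j|\le\gamma$. By Lemma \ref{L.compat}, the component of $x-p_T(\omega_j)$ along $\omega_j$ is $\varrho+O(\theta/T)$, and the orthogonal component is $O(\theta^{1/2})$. Hence
\[
s=(1+O(1/T))\,\sfs+O(\theta),\qquad|y-z_{\omega_j}(\tau)|\le C(\theta^{1/2}+\delta).\qedhere
\]
\end{proof}

We now regard $\theta$ and $T_1$ as fixed. Proposition \ref{P.Phi}(c) has three consequences for $t\ge T_1$. Following the line $x=\text{const}$ until it meets $\Gamma$, we see that
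\begin{gather}
\sfd\le C\delta+C(1+\sfs)/T\qquad\text{in }Q_T\cap\{\sfs\ge0\},\label{geo1}\\
\{\sfs\le\tfrac1{10}\}\setminus I\subset\{\sfd\le C\delta\}.\label{geo2}
\end{gather}
Since $I_t$ is convex and $\Gamma_t$ moves with speed less than $1$, we also have
\begin{equation}\label{geo3}
|Q_T\cap\{\sfd\le C\delta\}|\le C'\delta T^n .
\end{equation}
To convert derivatives we will use
\begin{equation}\label{derivs}
\omega\cdot\nabla+\partial_t=2e^{-\tau}(\partial_\tau+s\partial_s),\qquad\omega\cdot\nabla-\partial_t=2e^\tau\partial_s .
\end{equation}

\subsection{estimates behind the front}
Let $V^+=V+nc_0$ and $e^+=\frac\e2|Du|^2+V^+(u)$. By \eqref{growth},
\[
e_\e(u)\le Ce^+,\qquad|u-1|^2\le CV^+(u).
\]
Let $\eta$ be a smooth nonincreasing function with $\eta=1$ on $(-\infty,\frac1{10}]$ and $\eta=0$ on $[\frac15,\infty)$. For $1\le L\le\infty$ put $\Theta_L=\exp((\varrho-t)/L)$, and let
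\[
{\mathsf f}=e^++\e u_t\nabla\varrho\cdot\nabla u=\frac\e2|\nabla u+u_t\nabla\varrho|^2+V^+(u).
\]
From $\partial_te^+=\e\divf(u_t\nabla u)$ we obtain
\begin{equation}\label{inner}
\begin{aligned}
\frac d{dt}\int\Theta_L\eta(\sfs)e^++\frac1L\int\Theta_L\eta(\sfs){\mathsf f}
&=\int\Theta_L\eta'(\sfs)\big[2(\varrho-t)e^+-2t\,{\mathsf f}\big]\\
&\le Ct\int_{\{\frac1{10}\le\sfs\le\frac15\}}{\mathsf f}.
\end{aligned}
\end{equation}

Take a point of $Q_T$ with $\frac1{10}\le\sfs\le\frac15$, and choose $\omega_j$ by Lemma \ref{L.cover}. The image of this point under $\Phi$ satisfies $\frac1{20}\le s\le s+|y-z(\tau)|^2\le\frac14$. So it lies inside the paraboloid centered at $z(\tau)$, at a place where the corresponding $\xi$ vanishes and $\vt=1$. By \eqref{derivs} and $|\nabla\varrho-\omega_j|\le1/T$,
\[
{\mathsf f}\le C\e\big(v_s^2+|v_y|^2+T^{-2}v_\tau^2\big)+V^+(v)\le Ce_{z(\tau)}+CT^{-2}\e v_\tau^2 .
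\]
By \eqref{P1} and \eqref{P2}, the integral of ${\mathsf f}$ over the points assigned to one $\omega_j$ is at most $C\delta^2(1+T^{-2}\log^3T)$. So the integral of the right side of \eqref{inner} over $[T,2T]$ is at most $C\delta^2T^n$.

At time $T_1$, if $\delta_0$ is small, the support of $\eta(\sfs)$ lies in a fixed compact subset of $I_{T_1}$. There $e^+\le Ce$, and Theorem \ref{T.finite} gives $\int\eta(\sfs)e^+\le C\delta^2$. Summing over dyadic intervals, with $L=\infty$ and with $L$ finite, we conclude that for $t\ge T_1$
\begin{equation}\label{behind}
\int_{\{\sfs(t,\cdot)\le\frac1{10}\}}e_\e(u)\,dx\le C\delta^2t^n,\qquad
\int_{T_1}^t\!\int_{\{\sfs\le\frac1{10},\ \sfd<L\}}|u-1|^2\le C\delta^2Lt^n .
\end{equation}
In the second estimate we used that $|\varrho-t|\le C$ on $\Gamma\cap\{t\ge0\}$, so that $\Theta_L\ge c$ where $\sfd<L$.

\subsection{estimates near and ahead of the front}
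Let $O_j$ be the set of points of $Q_T\cap\{\sfs\ge\frac1{10}\}$ whose $\omega_j$-coordinates satisfy the inequalities of Lemma \ref{L.cover}. These sets cover $Q_T\cap\{\sfs\ge\frac1{10}\}$, and on $O_j$ we have $\frac1{20}\le s\le CT$. Below, functions of $(\tau,s,y)$ are composed with $\Phi$, and $\vt,\vp$ refer to the center $z=0$.

We claim that on $O_j$
\begin{equation}\label{dist}
\sfd\le C\delta+C\vt s/T .
\end{equation}
If $\vt=1$, this follows from \eqref{geo1}. If $\vt<1$, then by Proposition \ref{P.Phi}(a),(b) we can reach $\partial I^{\omega_j}$ by changing $s$ by at most $C\vt$. By \eqref{derivs} this is a Euclidean displacement of at most $C\vt/T$, and \eqref{dist} follows again.

Put $\hat e=\e(4sv_s^2+|v_y|^2)+\e^{-1}F(v)$. Then $\vt^2\hat e\le Ce_0$, and $\int_H\hat e\le C$ by \eqref{P1} and \eqref{weak1}. From \eqref{derivs} we get
\[
e_\e(u)\le\frac{CT^2}s\,\hat e+\frac{C\e v_\tau^2}{(1+s)^2}\qquad\text{on }O_j .
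\]
Together with \eqref{dist}, this gives
\[
\min(\sfd,1)^2e_\e(u)\le C\delta^2T^2\,\hat e+CTe_0+\frac{C\e v_\tau^2}{(1+s)^2}.
\]
By \eqref{P2}, the integral over $O_j$ is at most $C\delta^2(T^2+T\log^3T)$. Summing over $j$, we find
\begin{equation}\label{ahead1}
\int_{Q_T\cap\{\sfs\ge\frac1{10}\}}\min(\sfd,1)^2e_\e(u)\le C\delta^2T^{n+1}.
\end{equation}

Next, \eqref{phit} shows that on $O_j$
\[
|u-\sign_I|^2\le C(\vp+F(v))+C\one_{\{\sfd\le C\delta\}}.
\]
By \eqref{P1} and \eqref{weak1}, $\int_H(\vp+F)\le C(\delta+|z(\tau)|)\le C\delta\log T$. We sum the first term over $j$ and use \eqref{geo3} for the second. The result is
\begin{equation}\label{ahead2}
\int_{Q_T\cap\{\sfs\ge\frac1{10}\}}|u-\sign_I|^2\le C\delta T^{n-1}\log T+C\delta T^n\le C\delta T^n .
\end{equation}

\subsection{conclusion of proof}
For $t\le T_1$, Theorem \ref{T.finite} gives $\cE(t)\le C\delta^2$. By \eqref{controls}, these times contribute at most $C\delta^2$ to \eqref{main1}. The proof of \eqref{weak1} applies on time slices, with $W$ a spatial vector field satisfying $Wd=1$. Together with \eqref{phit}, it shows that these times contribute at most $C\delta$ to \eqref{main2}.

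For $t\ge T_1$ we sum over dyadic slabs. Estimate \eqref{main1} follows from \eqref{behind} and \eqref{ahead1}. Estimate \eqref{main2} follows from \eqref{behind}, \eqref{geo2}, \eqref{geo3} and \eqref{ahead2}. \qed

\subsection{optimality}\label{ss:sharp}
Let $u$ be a global smooth solution with the standard data, and let $\e\le\delta\ll\delta_0$. By Theorem \ref{T.finite} and \eqref{compare}, both $u$ and its time translate $u(\cdot+\delta,\cdot)$ satisfy $\cE(0)\le C\delta^2$. At late times $\Gamma$ moves with speed close to $1$, so
\[
\sfd(t,x)+\sfd(t-\delta,x)\ge c\delta,\qquad|I_{t+\delta}\setminus I_t|\ge c\delta t^{n-1}.
\]
Conservation of energy gives $\int e_\e(u)\,dx\ge n\int\psi(u)\,dx-C$. By \eqref{main2} and \eqref{phit}, it follows that $\int_{T/2}^T\int e_\e(u)\ge cT^{n+1}$ for large $T$. Thus the left sides of \eqref{main1} for the two solutions add up to at least $c\delta^2T^{n+1}$. Those of \eqref{main2} add up to at least $c\delta T^n$.

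Finally, the cylinder $|x|=\frac{n-1}n$ is a global solution of \eqref{pmc} that is not expanding. The sphere that starts from rest with radius $\frac{n-1}n+\delta$ is expanding. Its standard data satisfy $\cE(0)\le C\delta^2$ relative to the cylinder. If $\e$ is small enough, depending on $\delta$, then Theorem \ref{T.main} applies to this sphere. It shows that, relative to the cylinder and with $L=T$ large, the left sides of \eqref{main1} and \eqref{main2} are at least $cT^{n+1}$, with $c$ independent of $\delta$. So neither estimate holds for the cylinder.

\section{Proof of Proposition \ref{P.Phi}}\label{S:Phi}

\subsection{the limiting center}
Fix $\omega$, and write $Y^\pm,Y^\perp$ for the components of a vector $Y\in\R^{1+n}$, defined as in \eqref{coords} with $p=0$. Parametrize part of $\dS$ by
\[
\nu^+=e^\tau,\qquad\nu^-=e^{-\tau}\sigma(y),\qquad\nu^\perp=y,\qquad|y|\le3 .
\]
The boost $(x^+,x^-,y)\mapsto(e^{-\tau_*}x^+,e^{\tau_*}x^-,y)$ takes the piece $|\tau-\tau_*|\le1$ to a fixed compact subset of $\dS$. It takes the level sets of $t$ to those of $x^+-e^{-2\tau_*}x^-$. As $\tau_*\to\infty$ these converge smoothly to the level sets of $x^+$, which are spacelike in $\dS$. So after the boost, the norms in \eqref{expanding} are uniformly equivalent to fixed coordinate norms.

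Let $Y=\Psi(\nu)-\nu$, so that $DY=D\Psi-\mathrm{Id}$. We conclude that for every derivative $\partial$ in $(\tau,y)$ of order between $1$ and $5$,
\begin{equation}\label{Yest}
e^{-\tau}|\partial Y^+|+e^\tau|\partial Y^-|+|\partial Y^\perp|\le Ce^{-\mu\tau}.
\end{equation}
Hence $Y^-$ and $Y^\perp$ converge as $\tau\to\infty$ to limits $Y^-_\infty$ and $Y^\perp_\infty$ that do not depend on $y$. The convergence is uniform in $\omega$, so
\[
p(\omega):=Y^-_\infty\,\omega+Y^\perp_\infty
\]
is continuous. Integrating in $\tau$, and using $\mu<1$ for the $+$ component, we see that $Y-(0,p(\omega))$ satisfies \eqref{Yest} with no derivative as well. In the coordinates based at $p(\omega)$, this says that
\[
\Psi(\tau,y)=(\tau,\sigma(y),y)+O(e^{-\mu\tau})\qquad\text{in }C^5 .
\]
By the inverse function theorem, for large $\tau$ the hypersurface $\Gamma$ contains a graph $s=\sigma(y)+\beta(\tau,y)$ over $|y|\le2$, with $\beta=O(e^{-\mu\tau})$ in $C^5$.

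\subsection{convexity of the slices}
Where $|D\Psi-\mathrm{Id}|$ is small, the time component of $\Psi$ increases to infinity, with positive derivative, along each meridian of $\dS$. So for large $t$ the slice $\Gamma_t$ is diffeomorphic to a sphere. Its tangent space $\nu^\perp\cap\{t=0\}$ is also the tangent space at $\nu$ of the sphere $t=\text{const}$ in $\dS$. On this space the second fundamental form of $\Gamma$ is close to the Euclidean metric, by \eqref{expanding}. The second fundamental form of $\Gamma_t$ in $\R^n$ is a positive multiple of it. By Hadamard's theorem, $I_t$ is strictly convex.

For large $t$, the time slices of the region $\{\tau\ge\tau_0,\ s\ge-2\}$ are the half-spaces $(x-p(\omega))\cdot\omega\ge(t^2-2)^{1/2}$. The part of $\Gamma_t$ in such a half-space is connected. The graph found above forms a nonempty open and closed subset of it, because $s<-2$ on the graph when $|y|=2$. So the graph is all of it. Since $I_t$ is bounded, (a) follows after increasing $\tau_0$.

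By (a), the support function of $I_t$ in the direction $\omega$ is $p(\omega)\cdot\omega+(t^2+1+O(t^{-\mu}))^{1/2}$. This gives (c).

\subsection{construction of $\Phi$}
The coefficients of ${\bf m}$ do not depend on $\tau$. So by (a), the normal exponential map of $\Gamma$ differs by $O(e^{-\mu\tau})$ in $C^4$ from that of the hyperboloid. Restricted to $|y|<\frac32$ and to distances less than $\frac34$, the latter is a diffeomorphism onto a neighborhood of $\{s\ge-\frac18,\ \frac12\le\rho\le\frac32\}$. Hence for large $\tau$ the function $d$ is defined on this set, and $d=1-\rho+O(e^{-\mu\tau})$ in $C^4$.

Choose $\zeta\in C_c^\infty(\frac12,\frac32)$ with $\zeta=1$ on $[\frac23,\frac43]$, and define
\[
\Phi(\tau,s,y)=(\tau,\varsigma^2s,\varsigma y),\qquad\varsigma=1+\zeta(\rho)\,\frac{1-d-\rho}\rho .
\]
Then $\Phi-\mathrm{id}=O(e^{-\mu\tau})$ in $C^4$, and $\rho\circ\Phi=\rho+\zeta(\rho)(1-d-\rho)$. All the assertions of (b) follow when $\tau_0$ and $C_\Gamma$ are large. \qed

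\begin{thebibliography}{99}

\bibitem{ai} W.-Y. Ai, \emph{Correspondence between thermal and quantum vacuum transitions around horizons}, J. High Energy Phys. (2019), no. 3, 164.

\bibitem{acgt} W.-Y. Ai, J. S. Cruz, B. Garbrecht and C. Tamarit, \emph{Instability of bubble expansion at zero temperature}, arXiv:2209.00639.

\bibitem{bno} G. Bellettini, M. Novaga and G. Orlandi, \emph{Time-like minimal submanifolds as singular limits of nonlinear wave equations}, Phys. D \textbf{239} (2010); arXiv:0811.3741.

\bibitem{col} S. Coleman, \emph{Fate of the false vacuum: semiclassical theory}, Phys. Rev. D \textbf{15} (1977).

\bibitem{cuc} S. Cuccagna, \emph{On asymptotic stability in 3D of kinks for the $\phi^4$ model}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem{dr} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. \textbf{62} (2009).

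\bibitem{djm} M. del Pino, R. L. Jerrard and M. Musso, \emph{Interface dynamics in semilinear wave equations}, Comm. Math. Phys. \textbf{373} (2020); arXiv:1808.02471.

\bibitem{ej} M. El Smaily and R. L. Jerrard, \emph{A refined description of evolving interfaces in certain nonlinear wave equations}, arXiv:1708.06804.

\bibitem{fls} J. Fischer, T. Laux and T. M. Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:2002.11994.

\bibitem{fj} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014); arXiv:1111.4866.

\bibitem{gj} B. Galv\~ao-Sousa and R. L. Jerrard, \emph{Accelerating fronts in semilinear wave equations}, arXiv:1301.5609.

\bibitem{gv} J. Garriga and A. Vilenkin, \emph{Perturbations on domain walls and strings: a covariant theory}, Phys. Rev. D \textbf{44} (1991).

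\bibitem{j} R. L. Jerrard, \emph{Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space}, Anal. PDE \textbf{4} (2011); arXiv:0909.3548.

\bibitem{mr} F. Maggi and D. Restrepo, \emph{Uniform stability in the Euclidean isoperimetric problem for the Allen--Cahn energy}, Anal. PDE \textbf{17} (2024).

\bibitem{wong} W. W.-Y. Wong, \emph{Stability and instability of expanding solutions to the Lorentzian constant-positive-mean-curvature flow}, arXiv:1404.0223.

\end{thebibliography}

\end{document}
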